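\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PVI}{$\text{P}_{\text{VI}}$}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Foldings of many-particle Painlev\'e VI]
{Foldings of the many-particle sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
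We will classify the algebraic correspondences between coupled many-particle
(or matrix) sixth Painlev\'e equations. Up to birational transformations there
are three: a quadratic and a quartic transformation for two particles, and a
triality for four.
\end{abstract}

\maketitle

\section{Introduction}

A folding between two differential equations is an algebraic change of
variables which takes solutions to solutions but is not birational.
The basic example is the quadratic transformation of the sixth Painlev\'e
equation (\PVI), found by Kitaev \cite{Kit} and in other forms by Manin
\cite{Man} and Ramani et al.\ \cite{RGT}. Manin's form is Landen's
transformation, applied to the description of \PVI\ as the motion of one
particle on a varying elliptic curve.

Our purpose here is to find all the foldings when there are several
interacting particles.

The equation in question is Takasaki's non-autonomous version \cite{Tak} of the
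Inozemtsev system:
\begin{equation}\label{eq: main}
(2\pi i)^2\frac{d^2u_j}{d\tau^2}=
\frac12\sum_{\ell=0}^3\theta_\ell^2\,\wp'(u_j+\omega_\ell)
+g^2\sum_{k\ne j}\bigl(\wp'(u_j-u_k)+\wp'(u_j+u_k)\bigr)
\end{equation}
for $j=1,\dots,n$. Here $\wp$ has periods $1,\tau$, the half-periods
$\omega_0,\dots,\omega_3$ are $0,\frac12,\frac\tau2,\frac{1+\tau}2$, and
$g,\theta_\ell$ are complex constants. We denote it by $S_n(g;\theta)$.
For $n=1$ it is \PVI. In general it is the matrix sixth Painlev\'e system
\cite{Kaw,BCR}, which for $n=2$ is one of the four Fuchsian Painlev\'e
equations of order four in Sakai's list \cite{Sak}.

Earlier classifications concern \PVI\ or other rank two isomonodromy equations,
and each prescribes the form of the transformation. Tsuda, Okamoto and Sakai
\cite{TOS} classified the foldings which are quotients by groups of symmetries,
Mazzocco and Vidunas \cite{MV} those which are quadratic on the monodromy data,
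and Diarra and Loray \cite{DL} those obtained by pulling back the linear system
along a cover. For many particles Bershtein, Grigorev and Shchechkin \cite{BGS}
showed that the symmetry groups of \cite{TOS} lead to reductions: symmetric
configurations obey an equation with fewer particles. This concerns special
solutions, and leaves open whether the general solution of \eqref{eq: main}
can ever be folded.

Call $\theta$ a \emph{Picard point} if it lies in $(\frac12+\IZ)^4$, or in
$\IZ^4$ with even sum. Call $S_n(g;\theta)$ \emph{coupled} if $n\ge2$,
$g\notin\IZ$ and, when $n=2$, $\theta$ is not a Picard point. (These conditions
exclude systems such as $S_n(0;\theta)$ and $S_2(g;0)$, which split into copies
of \PVI.) We will prove the following, with no assumption on the form or
degree of the change of variables, and allowing an algebraic change of time.

\begin{plainthm}
Up to inversion and composition with B\"acklund transformations, there are
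exactly three families of foldings between coupled systems:
\begin{align*}
S_2(g;h,h,0,0)&\ \longleftrightarrow\ S_2(h;g,0,g,0),\\
S_2(g;h,h,h,h)&\ \longrightarrow\ S_2(2h;2g,0,0,0),\\
S_4(g;0,0,0,0)&\ \longleftrightarrow\ S_4(g;0,0,0,0).
\end{align*}
They are given by the formulae of Proposition \ref{prop: foldings}.
Moreover two coupled systems $S_n(g;\theta)$ and $S_n(g';\theta')$ are related
by a B\"acklund transformation if and only if $g'\equiv\pm g$ modulo $\IZ$ and
$\theta,\theta'$ are in the same orbit of Okamoto's affine $F_4$ Weyl group.
\end{plainthm}

In particular there are no foldings for three particles, or for five or more.

The three transformations are elementary, and most of the work is to exclude
all others. It turns out that a correspondence must be monomial in suitable
twist coordinates on the monodromy manifold. Letting these coordinates tend to
infinity in opposite directions then shows that it preserves a root system,
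together with a rational function attached to each root. Counting the poles of
these functions leaves only the cases above.

\section{Background}

We will recall just what is needed from \cite{Tak,Kaw,BCR,BGS}.
Put $\wp_\ell=\wp(\omega_\ell)$ and
$$t=\frac{\wp_3-\wp_1}{\wp_2-\wp_1},\qquad
q_j=\frac{\wp(u_j)-\wp_1}{\wp_2-\wp_1}.$$
In these variables \eqref{eq: main} has rational coefficients. Its \emph{phase
space} is the space of unordered $n$-tuples of pairs $(q_j,dq_j/dt)$, fibred
over the $t$-line $B=\IP^1\setminus\{0,1,\infty\}$. It will only matter up to
birational equivalence.

\begin{defn}
A \emph{correspondence} between two systems $S,S'$ consists of

$\bullet$ a smooth connected curve $T$ with nonconstant maps $t,t':T\to B$, and

$\bullet$ an irreducible subvariety $Z$ of the fibre product over $T$ of the
two phase spaces, which is tangent to the flow, and is dominant and generically
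finite over each factor.

We allow ourselves to shrink $T$, or to pass to a finite cover of $T$ and a
component of $Z$, and so assume that the fibres of $Z\to T$ are irreducible.
Then $Z$ is a \emph{B\"acklund transformation} if it has degree one over both
factors, and a \emph{folding} otherwise.
\end{defn}

The two systems necessarily have the same number of particles. Correspondences
are composed by taking dominant components of fibre products.

Okamoto's group \cite{Oka} is generated by the permutations and sign changes of
the $\theta_\ell$, together with the reflection
$$\theta_\ell\mapsto\theta_\ell-\tfrac12(\theta_0+\theta_1+\theta_2+\theta_3-1).$$
It contains the translations by integer vectors with even sum. We call two
values of $\theta$ \emph{equivalent} if they are in the same orbit; the Picard
points form the orbit of $0$. For every $n$, systems with the same $g$ and
equivalent $\theta$ are related by B\"acklund transformations (cf.\
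\cite{BGS}). The permutations come from half-period shifts and modular
transformations, and the reflection is a middle convolution of the linear
system below.

By \cite{Kaw,BCR} the system $S_n(g;\theta)$ is the isomonodromy equation of
\begin{equation}\label{eq: lin}
\frac{d}{dz}-\left(\frac{A_1}{z}+\frac{A_2}{z-1}+\frac{A_3}{z-t}\right),
\qquad A_0=-A_1-A_2-A_3,
\end{equation}
where the residues have size $2n$ and the following form. Each $A_\ell$
preserves a flag, and acts by scalars on its graded pieces. For $\ell=1,2,3$
the pieces have dimensions $n,n$ and the scalars are $\pm\theta_\ell/2$. For
$\ell=0$ they have dimensions $n,\ n-1,\ 1$ and the scalars are
$$\sigma,\qquad g-\sigma,\qquad (1-n)g-\sigma,\qquad\text{where }
\sigma=(\theta_0+1)/2.$$
The phase space at time $t$ is birational to the variety of such flagged
residues modulo conjugation, which is an irreducible quiver variety of
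dimension $2n$.

From now on $g\notin\IZ$. Write
$$\eta=e^{2\pi ig},\quad \mu=e^{2\pi i\sigma},\quad \mu_*=\eta^{1-n}/\mu,\quad
a_0=\mu+\mu^{-1},\quad a_\ell=2\cos\pi\theta_\ell\ \ (\ell\ge1).$$
The local monodromies $M_\ell$ of \eqref{eq: lin} satisfy
\begin{equation}\label{eq: mon}
M_\ell+M_\ell^{-1}=a_\ell\ \ (\ell\ge1),\qquad
\rank E\le1,\qquad M_0E=\mu_*E,
\end{equation}
where $E=M_0+\eta M_0^{-1}-b$ and $b=\mu+\eta/\mu$. (This is clear if the
exponents at each pole are distinct modulo $\IZ$, and follows in general by
perturbing them locally.)

By a \emph{curve} on the four-punctured sphere we mean an isotopy class of
simple loops separating the punctures two from two. Given a curve $\ga$ we may
renumber the three finite punctures and choose standard generating loops so
that $M_3M_2M_1M_0=1$ and the monodromy around $\ga$ is $M_1M_0$. We then set
$$\Delta(x;a,a')=x^2+a^2+a'^2-aa'x-4,\qquad
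P(x)=\Delta(x;a_0,a_1)\,\Delta(x;a_2,a_3).$$

\begin{lem}\label{lem: P}
The quartic $P(x)$, even if only known up to $x\mapsto-x$, determines $\theta$
up to equivalence. It equals $(x^2-4)^2$ exactly at the Picard points.
\end{lem}

\begin{proof}
The roots of $P$ are the numbers $2\cos\pi\phi_i$, where
$$\phi=(\theta_0+\theta_1+1,\ \theta_0-\theta_1+1,\
\theta_2+\theta_3,\ \theta_2-\theta_3).$$
So $\phi$ is determined up to permutations, sign changes and translations by
$2\IZ^4$ and $(1,1,1,1)$. Each of these operations is in Okamoto's group.
The last statement follows by evaluating $P$ at the Picard points.
\end{proof}

\section{Quadratic transformations}

The substitution $(u_1,u_2)\mapsto(u_1+u_2,u_1-u_2)$ exchanges the long and
short roots of $B_2$. It therefore turns the interaction into an external
potential, and for special $\theta$ it also turns the external potential into
an interaction. For autonomous integrable potentials this duality is well known
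(see \cite{Osh}). Combining it with Manin's use \cite{Man} of Landen's
transformation gives the first two cases below.

\begin{prop}\label{prop: foldings}
Let $u(\tau)$ be a solution of $S_n(g;\theta)$.

{\rm(a)} If $n=2$ and $\theta=(h,h,0,0)$ then $v=(u_1+u_2,u_1-u_2)$, as a
function of $2\tau$, solves $S_2(h;g,0,g,0)$.

{\rm(b)} If $n=2$ and $\theta=(h,h,h,h)$ then $v=(u_1+u_2,u_1-u_2)$, as a
function of $\tau$, solves $S_2(2h;2g,0,0,0)$.

{\rm(c)} If $n=4$ and $\theta=0$ then $v_j=u_j-\frac12(u_1+u_2+u_3+u_4)$ is
another solution of $S_4(g;0)$.

Each of these substitutions defines a folding.
\end{prop}

\begin{proof}
Write $D=2\pi i\,d/d\tau$. In case (a) we use the identities
\begin{align*}
\wp'(z|\tau)+\wp'(z+\tfrac12|\tau)&=8\wp'(2z|2\tau),\\
\wp'(z|2\tau)+\wp'(z+\tau|2\tau)&=\wp'(z|\tau).
\end{align*}
Adding the two equations \eqref{eq: main} gives
\begin{multline*}
D^2v_1=4h^2\bigl(\wp'(v_1-v_2|2\tau)+\wp'(v_1+v_2|2\tau)\bigr)\\
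+2g^2\bigl(\wp'(v_1|2\tau)+\wp'(v_1+\tau|2\tau)\bigr),
\end{multline*}
and subtracting them gives the same with $v_1,v_2$ exchanged. Passing to the
time $2\tau$ divides the right-hand side by four, as required. In case (b) the
identity $\sum_\ell\wp'(z+\omega_\ell)=8\wp'(2z)$ gives in the same way
$$D^2v_1=4h^2\bigl(\wp'(v_1-v_2)+\wp'(v_1+v_2)\bigr)+2g^2\wp'(v_1).$$
In case (c) the force is the gradient of
$\frac12g^2\sum\wp(\langle\al,u\rangle)$, summed over the roots $\al$ of $D_4$,
and $u\mapsto v$ is an orthogonal map permuting these roots.

By the addition and transformation formulae for $\wp$, the new variables
$t,q_j$ are algebraic functions of the old ones. Hence so are their
derivatives, and we have three correspondences. Their fibres are irreducible,
being parameterised by $(u,du/d\tau)\in\IC^{2n}$. In (a), adding $\tau$ to
$u_1$ fixes the point of the first phase space and moves that of the second.
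The same is true in (c) on negating $u_1$. In (b), adding the same half-period
to $u_1$ and $u_2$ moves the first point and fixes the second. So none is
birational.
\end{proof}

\begin{rmk}
The correspondence (a) has degree two over each side, whereas (b) is a rational
map of degree four. In (b) the new positions $\wt q_1,\wt q_2$ are determined by
$$\wt q_1\wt q_2=\left(\frac{q_1q_2-t}{q_1-q_2}\right)^2,\qquad
(\wt q_1-1)(\wt q_2-1)=\left(\frac{q_1q_2-q_1-q_2+t}{q_1-q_2}\right)^2.$$
\end{rmk}

\section{Monodromy}

Fix a curve $\ga$, with generators as above, and write
$$Y=M_1M_0,\qquad M=M_1,\qquad K=M_2.$$
The matrix $Y+Y^{-1}$ commutes with $M_2$ and $M_3$. So if $Y$ has distinct
eigenvalues avoiding a certain finite set, they come in inverse pairs
$\la_1^{\pm1},\dots,\la_n^{\pm1}$. We index an eigenbasis by
$j\in\{\pm1,\dots,\pm n\}$, with eigenvalues $y_{\pm j}=\la_j^{\pm1}$, and put
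$x_j=y_j+y_j^{-1}$. We will say $\la$ is \emph{general} if it avoids a finite
union of hypersurfaces in $(\IC^*)^n$ depending only on the parameters.

Let $e_1,\dots,e_n$ be the standard basis of $\IR^n$ and put $e_{-j}=-e_j$.
The root system $B_n$ has short roots $\pm e_j$ and long roots
$\pm e_j\pm e_k$, and its Weyl group $W$ consists of the signed permutations.
Define
$$f(z)=\frac{z+z^{-1}-\eta-\eta^{-1}}{z+z^{-1}-2},\qquad
L(z)=\frac{P(z+z^{-1})}{(z-z^{-1})^4},$$
and attach to each root $\al$ the function $F_\al=F_{-\al}$ given by
$$F_\al(\la)=f(\la^\al)\quad(\al\text{ long}),\qquad
F_\al(\la)=L(\la^\al)\quad(\al\text{ short}).$$
If $J$ is a set of indices disjoint from $-J$, put $e_J=\sum_{j\in J}e_j$ and
let $M[J]$ denote the minor $\det(M_{j,-k})_{j,k\in J}$.

The next computation is of a kind familiar from the van Diejen system
(cf.\ \cite{CR}). We give it in full since special parameters are the ones
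that matter here.

\begin{prop}\label{prop: chart}
A quadruple satisfying \eqref{eq: mon}, with $\la$ general, is irreducible and
is determined up to conjugacy by $\la$ and the nonzero numbers
$$s_j=M_{j,-j}K_{-j,j},\qquad j=1,\dots,n.$$
Conjugating $M_1$ and $M_0$ by diagonal matrices realises every
$s\in(\IC^*)^n$. Moreover
\begin{equation}\label{eq: minors}
M[J]\,M[-J]\,K[J]\,K[-J]=
\prod_{\langle\al,e_J\rangle>0}F_\al^{\langle\al,e_J\rangle}.
\end{equation}
\end{prop}

\begin{proof}
The matrix $K$ is block diagonal, with one block of size two for each pair
$\pm j$. For general $\la$ the blocks of $M_2$ and $M_3$ are not scalar, so they
have determinant one and traces $a_2,a_3$. This determines the diagonal of $K$
and gives
\begin{equation}\label{eq: K}
K_{j,-j}K_{-j,j}=-\Delta(x_j;a_2,a_3)/(x_j^2-4).
\end{equation}

Write $E_{ij}=c_ic'_j$. Since $M_0=(a_1-M)Y$ and $M_0^{-1}=Y^{-1}M$ we find
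\begin{equation}\label{eq: cauchy}
M_{ij}=y_i\,\frac{c_ic'_j-\delta_{ij}(a_1y_i-b)}{\eta-y_iy_j}.
\end{equation}
If $c_i=0$ then $M_{ii}$ is an eigenvalue of $M$, and \eqref{eq: cauchy}
confines $y_i$ to a finite set. So no $c_i$ vanishes. Put $r_j=c_jc'_j$. The
relation $M_0c=\mu_*c$, that is $Yc=\mu_*Mc$, says that
$$G(y)=\sum_j\frac{r_j}{\eta-yy_j}-\frac{a_1y-b}{\eta-y^2}-\frac1{\mu_*}$$
vanishes at all the $y_i$. Therefore
$$G(y)=\frac{Q(y)}{\eta-y^2}\prod_j\frac{y-y_j}{y-\eta y_j}$$
with $Q$ quadratic. The product equals $\eta^{-n}$ when $y^2=\eta$, so
comparing the two expressions at $y=\pm\sqrt\eta$ and $y=\infty$ gives
$Q=\eta^{n-1}(\mu y^2-a_1\eta y+\eta^2/\mu)$. The residue at $y=\eta/y_j$ now
yields
$$r_j=(1-\eta)\,\eta^{1-n}\,\frac{\mu/y_j+y_j/\mu-a_1}{y_j-y_j^{-1}}
\prod_{k\ne\pm j}\frac{\eta-y_jy_k}{1-y_jy_k},$$
and so
\begin{equation}\label{eq: M}
M_{j,-j}M_{-j,j}=\frac{r_jr_{-j}}{(\eta-1)^2}
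=-\frac{\Delta(x_j;a_0,a_1)}{x_j^2-4}\prod_{k\ne\pm j}f(y_jy_k).
\end{equation}

Thus $\la$ determines each of $K$ and $M$ up to diagonal conjugation, and $s$
records their relative position. No off-diagonal entry of $M$ vanishes, so $M$
and $Y$ act irreducibly. Finally Cauchy's determinant formula, applied to
\eqref{eq: cauchy}, gives
$$M[J]=\prod_{j\in J}M_{j,-j}\prod_{\{j,k\}\subset J}f(y_j/y_k)^{-1}.$$
Together with \eqref{eq: K} and \eqref{eq: M} this is \eqref{eq: minors}.
\end{proof}

\begin{cor}\label{cor: RH}
The phase space is birational over $B$ to a smooth algebraic family $\cM\to B$,
whose fibres are identified by the monodromy map with a connected manifold $X$
of conjugacy classes of irreducible quadruples. For each curve $\ga$, the space
$X_\ga$ of points of $X$ together with a general $\la$ has global coordinates
$(\la,s)$, with $\la$ in a Zariski open set and $s\in(\IC^*)^n$ arbitrary.
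The family $\cM$ depends only on $a_1,a_2,a_3,\mu,\eta$.
\end{cor}

\begin{proof}
First, the $\la_j$ are independent functions on the phase space. It suffices to
check this for a loop around two colliding poles. As they collide with the
residues fixed, the eigenvalues of the monodromy tend to the exponentials of
those of $2\pi i$ times the sum of the two residues. When the momenta are
large the parameters are negligible, and the residues are, to leading order,
direct sums of $n$ independent quadruples of size two. Each summand
contributes a nonconstant pair of eigenvalues, which proves the claim. So
Proposition \ref{prop: chart} applies to the monodromy of a generic solution.

Next, this monodromy determines the flagged system \eqref{eq: lin}, even if the
exponents are resonant. Indeed by Levelt's theory the only further data is an
$M_\ell$-invariant flag at each pole, with prescribed graded dimensions and
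scalars. The matrices admitting such a flag form the closure of one conjugacy
class, and on the open class the flag is unique. Our matrices lie in the open
classes, because $E\ne0$ and each $M_\ell$ has an invertible off-diagonal block
of size $n$.

Let $X$ be the component containing these monodromies in the smooth variety of
irreducible quadruples in the open classes. It has dimension $2n$, by the
injectivity just proved and Proposition \ref{prop: chart}, and the description
of $X_\ga$ follows. Let $\cM$ be the moduli space of the corresponding Deligne
extensions, which is algebraic and fibrewise biholomorphic to $X$ (see
\cite{Nit,IS}). Schlesinger transformations give a generically injective
rational map from the phase space to $\cM$, and so a birational one.
\end{proof}

Solutions of \eqref{eq: main} are the sections of $\cM$ with constant
monodromy. Continuing them around a puncture of $B$ acts on $X$ by a Dehn
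twist, and the twist along $\ga$ is
$$D_\ga(\la,s)=(\la,\la^2s).$$
The matrices $KY^kMY^{-k}$, $k\in\IZ$, are monodromies around curves, and
$$\tr(KY^kMY^{-k})=\sum_jK_{jj}M_{jj}+\sum_jM_{j,-j}K_{-j,j}\,y_j^{2k}.$$
For general $\la$ these traces determine $s$. Hence:

\begin{cor}\label{cor: spectra}
A generic point $\rho\in X$ is determined by the characteristic polynomials of
the matrices $\rho(\delta)$, as $\delta$ runs over all curves.
\end{cor}

We will also need the behaviour of these spectra when $s$ is large. For a
rational matrix $N$ we write $z^N=\exp(N\log z)$, which is defined up to roots
of unity. If $\xi\in\IR^n$ is not orthogonal to any root, define
$\Omega(\xi)\in(\IC^*)^n$ by
$$\Omega(\xi)_j=\prod_{\langle\al,\xi\rangle>0}F_\al^{\langle\al,e_j\rangle}.$$

\begin{prop}\label{prop: asym}
Let $\delta$ be a curve with geometric intersection number $2I>0$ with $\ga$.
Along the path $(\la,se^{r\xi})$, $r\in\IR$, the eigenvalues of $\rho(\delta)$
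may be labelled $\Lambda_j^{\pm1}$ so that
$$\Lambda_j\sim\beta_j^{\pm}e^{Ir\xi_j}\quad\text{as }r\to\pm\infty,
\qquad\text{and}\qquad \beta^+/\beta^-=\Omega(\xi)^I.$$
\end{prop}

\begin{proof}
The curve $\ga$ cuts $\delta$ into $I$ essential arcs on each side, so
$\rho(\delta)$ is conjugate to a product of $I$ factors of the form
$K^{\pm1}Y^kM^{\pm1}Y^l$. Put $\xi_{-j}=-\xi_j$. Along the path, $M$ is
conjugated by the diagonal matrix with entries $e^{r\xi_j/2}$.

For $p\le n$ let $J$ consist of the $p$ indices with the largest $\xi_j$. As
$r\to+\infty$ the entry of $\bigwedge^pM$ in row $J$ and column $-J$ dominates
all the others. Replacing $M$ by $M^{-1}=a_1-M$ only multiplies this entry by
$(-1)^p$, and likewise for $K$. Hence
$$\tr{\textstyle\bigwedge^p}\rho(\delta)\sim C_J\,e^{Ir\langle\xi,e_J\rangle},
\qquad C_J=\pm\,(M[J]\,K[-J])^I\prod_{j\in J}y_j^{\,d},$$
where the minors are taken at $r=0$, and the sign and the integer $d$ depend
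only on $\delta$ and $p$. As $r\to-\infty$ the same holds with $-J$ in place of
$J$. By \eqref{eq: minors} we have $C_JC_{-J}=\Omega(\xi)^{Ie_J}\ne0$.

These are the coefficients of a reciprocal polynomial, and their growth rates
are strictly concave in $p$. So the roots are asymptotic to the ratios of
successive coefficients. This gives the stated asymptotics, with
$(\beta^+)^{e_J}=C_J$ and $(\beta^-)^{e_J}=1/C_{-J}$. As $p$ varies the $e_J$
form a basis of $\IZ^n$, and the result follows.
\end{proof}

\section{Classification}

Let $Z$ be a correspondence between coupled systems $S,S'$; primes will denote
objects belonging to $S'$. The argument has three steps:

1) Show that $Z$ is monomial in the coordinates $(\la,s)$,

2) Deduce that it matches up the functions $F_\al$ and $F'_{\al'}$,

3) List the possible matchings, and reduce each to the trivial one by composing
with a folding from Proposition \ref{prop: foldings}.

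The use of dense twist orbits in the first step follows Cantat and Loray
\cite{CL}. The second is akin to the way cross-ratios are recovered from
eigenvalues in length spectrum rigidity, as in \cite{BCL}.

Replace $Z$ by its closure in the fibre product of $\cM$ and $\cM'$ over $T$.
It is a union of solutions, so a fibre of $Z$ is an irreducible closed analytic
subset $Z_0\subset X\times X'$, invariant under $\pi_1(T)$.

By a \emph{cusp} we mean an element of $\pi_1(T)$ which encircles a puncture
where $t$ tends to $0$, $1$ or $\infty$. It acts on $X\times X'$ as
$(D_\ga^m,D_{\ga'}^{m'})$, where $m>0$ and $m'\ge0$ are the orders with which
$t,t'$ approach $\{0,1,\infty\}$. In fact $m'>0$, since $Z_0$ is generically
finite over $X'$ and $D_\ga$ has infinite order. So the notion of cusp is
symmetric in $S$ and $S'$. Every curve $\ga$ arises from some cusp, and so does
every $\ga'$.

\medskip
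\noindent{\bf Step 1: monomiality.}

\begin{lem}\label{lem: monomial}
For each cusp there are a matrix $N\in\mathrm{GL}_n(\IQ)$ and a ball in
$X_\ga$ on which a branch of $Z_0$ has the form
\begin{equation}\label{eq: monomial}
\la'=\zeta\,\la^{\kappa N},\qquad s'=c(\la)\,s^N,
\end{equation}
where $\kappa=m/m'$ and $\zeta$ has finite order. At every point of $Z_0$ the
first relation holds, for suitable labellings of the eigenvalues and some
$\zeta$ of bounded order.
\end{lem}

\begin{proof}
Let $U\subset X$ be the set of points having a neighbourhood over which $Z_0$
is a disjoint union of graphs, as many as the degree of $Z$ over $\cM$. It is
open and invariant, and its complement lies in a proper analytic subset $A$.

The real submanifold $\{|\la_1|=\dots=|\la_n|=1\}$ of $X_\ga$ meets every
locally closed analytic hypersurface in a set of measure zero. So there is a
ball centred on it and missing $A$, on which a branch of $Z_0$ is an open
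embedding into $X'_{\ga'}$. Take a point of the ball where the $\la_j$ have
modulus one and are multiplicatively independent, and let $O\cong(\IC^*)^n$ be
the fibre of $\la$ through it. The set $O\setminus U$ is closed and invariant
under $D_\ga^m$, hence under the compact torus $(S^1)^n$. It also lies in the
proper analytic subset $O\cap A$, so it is empty.

The branch therefore continues to a connected finite unramified cover $\wt O$
of $O$, which is again a torus. A power of the cusp acts on $\wt O$ by a
translation generating a dense subgroup of the compact torus. By Laurent
expansion, any holomorphic eigenfunction of this translation is a multiple of a
monomial, and any invariant one is constant. So $\la'$ is constant on $\wt O$,
and then the eigenfunctions $s'_j$ are multiples of monomials. This gives
$s'=cs^N$, with $N$ invertible since the branch is an embedding. Comparing
eigenvalues gives $\la'=\zeta\la^{\kappa N}$.

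There are countably many possible pairs $(N,\zeta)$, and each imposes an
analytic condition on the ball. One of these conditions holds on a set of
positive measure in the real submanifold, and hence on the whole ball. Finally,
after raising to a power, the first relation of \eqref{eq: monomial} is a
closed algebraic condition on the two characteristic polynomials. So it holds
throughout the irreducible set $Z_0$.
\end{proof}

\medskip
\noindent{\bf Step 2: the roots.}
\smallskip

Let $R$ be the set of roots with $F_\al$ nonconstant. As $\eta\ne1$, Lemma
\ref{lem: P} shows that $R=D_n$ if $\theta$ is a Picard point and $R=B_n$
otherwise. Since $S$ is coupled, $R$ is irreducible.

\begin{lem}\label{lem: roots}
The matrix $N$ is a similarity. There is a bijection $\al\mapsto\al'$ from $R$
to $R'$, and there are positive rationals $\nu_\al$, such that
\begin{equation}\label{eq: match}
N\al=\nu_\al\,\al',\qquad
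F'_{\al'}(\la')=\mathrm{const}\cdot F_\al(\la)^{\nu_\al}.
\end{equation}
\end{lem}

\begin{proof}
Choose a second cusp, with curves $\delta,\delta'$ and data $\kappa_1,N_1$,
such that $\delta\ne\ga$. Let $2I$ and $2I'$ be the intersection numbers of
$\ga,\delta$ and of $\ga',\delta'$. Choose $\xi\in\IR^n$ with coordinates
linearly independent over $\IQ$. Starting at any point of the branch
\eqref{eq: monomial}, the whole path
$$r\mapsto\bigl((\la,se^{r\xi}),\ (\la',s'e^{rN\xi})\bigr)$$
lies in $Z_0$, by analytic continuation. Lemma \ref{lem: monomial} for the
second cusp says that, along this path, the eigenvalues of $\rho(\delta)$ and
$\rho'(\delta')$ satisfy $\Lambda'=\Lambda^C$ up to roots of unity of bounded
order, with $C$ in the finite set $\kappa_1WN_1W$. In particular $\Lambda'$ is
not constant, so $I'>0$.

Apply Proposition \ref{prop: asym} on both sides, letting $r\to\pm\infty$ along
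sequences on which $C$ is constant. The growth rates give $I'N\xi=IC\xi$, so
$C=(I'/I)N$ at both ends, by the choice of $\xi$. Thus
\begin{equation}\label{eq: two cusps}
(I'/I)\,N\in\kappa_1\,WN_1W.
\end{equation}
The leading coefficients give $\beta'^\pm=(\beta^\pm)^C$ up to roots of unity.
Dividing one by the other, we obtain
$$\Omega'(N\xi)=\Omega(\xi)^N$$
up to roots of unity, identically in $\la$. Writing $[F]$ for the class of a
function in the multiplicative group of meromorphic functions modulo constants,
this reads
\begin{equation}\label{eq: key}
\sum_{\langle\al',N\xi\rangle>0}[F'_{\al'}]\otimes\al'=
\sum_{\langle\al,\xi\rangle>0}[F_\al]\otimes N\al .
\end{equation}

This holds for a dense set of $\xi$. As $\xi$ crosses the hyperplane
$\al^\perp$ at a generic point, with $\al\in R$, the right-hand side jumps by
$2[F_\al]\otimes N\al\ne0$. So the left-hand side jumps too. Hence there is a
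root $\al'\in R'$ with $N^T\al'$ a positive multiple of $\al$, and
$[F'_{\al'}]\otimes\al'=[F_\al]\otimes N\al$. This is \eqref{eq: match}, and
$\nu_\al>0$ because $\langle N\al,\al'\rangle>0$. The argument is symmetric, so
$\al\mapsto\al'$ is a bijection. Lastly, every root of the irreducible system
$R$ is an eigenvector of the symmetric matrix $N^TN$, which is therefore
scalar.
\end{proof}

The second identity in \eqref{eq: match} involves only one variable. Put
$z=\la^\al$. Then $\la'^{\,\al'}=\epsilon z^{k_\al}$, where $\epsilon$ is a root
of unity and
$$k_\al=\kappa\,\nu_\al\,|\al'|^2/|\al|^2 .$$
Let $\pi_\al$ be the number of distinct poles of $F_\al$ as a function of
$z\in\IC^*$. Pulling both sides back to a common unramified cover of $\IC^*$ and
counting poles shows that
\begin{equation}\label{eq: poles}
k_\al=\pi_\al/\pi'_{\al'},
\end{equation}
and that the orders of the poles are multiplied by $\nu_\al$. The function $f$
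has just one pole, a double pole at $z=1$. The poles of $L$ lie among
$z=\pm1$, and have order two or four.

\medskip
\noindent{\bf Step 3: the three cases.}
\smallskip

Counting roots shows that $R=R'$. The similarity $N$ normalises the Weyl group
of $R$, so it permutes the orbits of root lines. For $B_n$ these have sizes $n$
and $n(n-1)$. So either $n=2$ and long and short roots are exchanged, or else
$\al'$ is long whenever $\al$ is.

In the second situation, comparing the poles of $f$ and $f'$ gives
$k_\al=\nu_\al=\epsilon=1$ for every long root, and then $f'=f$. Hence
\begin{equation}\label{eq: long}
\kappa=1,\qquad\eta'=\eta^{\pm1},\qquad
N\in\mathrm{Aut}(R),\qquad
\la'^{\,N\al}=\la^\al\ \ (\al\text{ long}).
\end{equation}
Now $\mathrm{Aut}(R)=W$ unless $R=D_4$. Call $Z$ \emph{ordinary} if $N$ is a
scalar multiple of an element of $W$, in which case $N\in W$. By
\eqref{eq: two cusps} this does not depend on the cusp. We are left with three
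cases.

\medskip
\noindent{\bf Ordinary $\Rightarrow$ B\"acklund.}
\smallskip

At any cusp we may relabel the eigenvalues so that $N=1$, and then
\eqref{eq: long} gives $\la'=\pm\la$. So $\rho'(\ga')$ and $\pm\rho(\ga)$ have
the same characteristic polynomial throughout $Z_0$, with a sign depending only
on the cusp. Every curve arises from a cusp, so by Corollary \ref{cor: spectra}
each of $\rho,\rho'$ generically determines the other. Thus $Z$ is a B\"acklund
transformation. In particular the foldings of Proposition
\ref{prop: foldings} are not ordinary.

Furthermore $g'\equiv\pm g$ modulo $\IZ$, since $\eta'=\eta^{\pm1}$. Also
$L'(\pm z)=L(z)$ by \eqref{eq: match}, as both sides tend to $1$ at infinity.
So $\theta'$ is equivalent to $\theta$ by Lemma \ref{lem: P}.

\medskip
\noindent{\bf Long and short roots exchanged $\Rightarrow$ folding (a) or (b).}
\smallskip

Here $n=2$ and, after relabelling,
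$N=\nu\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ with $\nu>0$.
Let $\pi,\pi'$ be the numbers of poles of $L,L'$. Applying \eqref{eq: poles} to
$\al=e_1$ and to $\al=e_1+e_2$ gives
$$2\kappa\nu=\pi,\qquad\kappa\nu=1/\pi'.$$
So $\pi\pi'=2$, and on exchanging $S$ and $S'$ if necessary we may suppose that
$\pi'=1$. Then \eqref{eq: match} for $\al=e_1+e_2$ says that
$L'(\pm z)=f(z)^{2\nu}$, and the order of the pole forces $2\nu\in\{1,2\}$.
Writing $w=2\cos2\pi g$, we find that $P'(\pm x)$ is
$$(x-w)(x-2)(x+2)^2\qquad\text{or}\qquad(x-w)^2(x+2)^2.$$
By Lemma \ref{lem: P}, $\theta'$ is equivalent to $(g,g,0,0)$ or to
$(2g,0,0,0)$. After a B\"acklund transformation we may suppose it is equal to
one of these.

Now (a), or the inverse of (b), is a folding $\Phi$ from $S'$ to
$$S''=S_2(g;g',0,g',0)\qquad\text{or}\qquad
S''=S_2\bigl(g;\tfrac{g'}2,\tfrac{g'}2,\tfrac{g'}2,\tfrac{g'}2\bigr).$$
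This system is coupled because $g,g'\notin\IZ$. As $\Phi$ is not ordinary, it
too exchanges long and short roots.

The B\"acklund transformation just used is ordinary. For otherwise its
composite with $\Phi$ would preserve long roots and so be birational, whereas
$\Phi$ is not. Thus $Z$ still exchanges long and short roots, and any component
of $\Phi\circ Z$ is ordinary. Hence $Z$ is the composite of a B\"acklund
transformation with $\Phi^{-1}$.

\medskip
\noindent{\bf $R=D_4$ and $N\notin W$ $\Rightarrow$ folding (c).}
\smallskip

Here $\theta$ is a Picard point. Composing (c) with a B\"acklund
transformation gives a folding $\Phi$ from $S$ to $S_4(g;0)$. Pass to a common
base curve for $Z$ and $\Phi$, and fix a cusp. For a generic point
$(\rho,\la)\in X_\ga$, consider the set of matrices $N''$ such that some partner
$\rho''$ of $\rho$ under $\Phi$ has $\la''=\la^{N''}$, up to roots of unity and
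for some labelling. This is a nonempty subset of
$\mathrm{Aut}(D_4)\setminus W$, stable under left multiplication by $W$. It is
independent of the generic point, because $X_\ga$ is connected. Relabelling
$\la$ then shows that it is also stable under right multiplication by $W$.

The group $\mathrm{Aut}(D_4)$ maps onto the symmetric group on three letters,
with $W$ the preimage of a subgroup of order two. So
$\mathrm{Aut}(D_4)\setminus W$ is a single double coset, and we can choose
$N''=N$. The corresponding component of $Z\circ\Phi^{-1}$ is ordinary. Hence
$Z$ is the composite of $\Phi$ with a B\"acklund transformation.

\medskip
\noindent{\bf End of the proof.}
\smallskip

We have shown that $Z$ is either ordinary or, up to inversion and B\"acklund
transformations, one of the foldings of Proposition \ref{prop: foldings}. This
is the first statement of the theorem. It also shows that every B\"acklund
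transformation is ordinary, so the conditions on $g'$ and $\theta'$ in the
second statement are necessary. They are sufficient because of Okamoto's
symmetries, the invariance of \eqref{eq: main} under $g\mapsto-g$, and the
invariance of $\cM$ under $g\mapsto g+1$ (Corollary \ref{cor: RH}). \qed

\begin{rmk}
The argument shows why Kitaev's transformation does not survive the
interaction. At some cusp it replaces $\la$ by $\pm\la^2$. For one particle
this is compatible with \eqref{eq: poles}, because $L$ may have either one pole
or two. For several particles it would also have to be compatible with $f$,
which always has exactly one.
\end{rmk}

\end{document}
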